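# The Speed–Robustness Trade-Off for First-Order Methods with Arbitrary Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Making a first-order method converge faster makes it more sensitive to additive gradient noise. Van Scoy and Lessard proposed two tunable methods for this trade-off, the Robust Heavy Ball (RHB) and the Robust Accelerated Method (RAM), and supported them with numerical evidence. We determine the trade-off, up to universal constants, over all linear time-invariant methods with any amount of memory. The result covers quadratic and smooth strongly convex objectives, every condition number, and every achievable rate. We bound the sensitivity of RAM in closed form, improve the method at slow rates, and compute its sensitivity exactly near the fastest rate. For ill-conditioned problems, RHB is within 9% of optimal on quadratics. On the larger class, the same holds for our variant of RAM at rates much slower than the fastest. We also decide exactly when RHB is optimal among two-state methods. Finally, we show that the semidefinite hierarchy used to evaluate these designs overestimates the sensitivity by an unbounded factor.

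## 1 Introduction

Suppose that $f:\mathbb R^d\to\mathbb R$ is to be minimized using noisy gradients $g(x)=\nabla f(x)+w$, where $w$ has mean zero and is drawn independently at each query. A method with fixed parameters first approaches the minimizer at a linear *rate*. It then fluctuates around the minimizer, with a normalized root-mean-square error called its *sensitivity*. We ask how small the sensitivity can be at a given rate.

Fix $0<m<L$ and $\kappa=L/m$. We consider two function classes.

- **Strongly convex quadratics ($Q_{m,L}$):** quadratic functions with Hessian eigenvalues in $[m,L]$.
- **Smooth strongly convex functions ($F_{m,L}$):** $m$-strongly convex functions with $L$-Lipschitz gradient.

The fastest possible rates on these classes are $r_Q=\frac{\sqrt\kappa-1}{\sqrt\kappa+1}$ and $r_F=1-1/\sqrt\kappa$. Van Scoy and Lessard [19] designed methods of the form
$$x^{t+1}=x^t+\beta(x^t-x^{t-1})-\alpha\,g\bigl(x^t+\eta(x^t-x^{t-1})\bigr).\tag{1}$$
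RHB attains any rate $r\in[r_Q,1)$ on $Q_{m,L}$, with a known sensitivity. Their main theorem states that RAM attains any rate $r\in[r_F,1)$ on $F_{m,L}$. At $r=r_F$, RAM is the Triple Momentum method (TM) [18].

That paper leaves three questions open. What is the sensitivity of RAM? Can other methods, possibly with more memory, do much better? Are its linear matrix inequality (LMI) bounds tight?

### 1.1 Main contributions

Let $\Gamma_Q(r)$ and $\Gamma_F(r)$ be the infimal sensitivities on the two classes among linear time-invariant methods of rate at most $r$, with no limit on memory.

1. **The whole trade-off, up to constants** (Theorem 5.1). For every $\kappa>1$ and every achievable $r$,
$$\Gamma_Q(r)^2,\ \Gamma_F(r)^2\ \asymp\ \frac1{m^2}\,\frac{\log(1/r)}{\log\frac{2L}{L-m}},\tag{2}$$
with universal implied constants.

2. **Explicit constants** (Theorems 3.1 and 4.3). For $\kappa\ge2$,
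$$\frac{27}{128}\Bigl(\frac{\kappa-16/9}{\kappa-1}\Bigr)^2\le\frac{m^2\Gamma_Q(r)^2}{\log(1/r)}\le\frac14+\frac1{4\kappa},$$
$$\frac{64}{225}\Bigl(\frac{\kappa-15/8}{\kappa-1}\Bigr)^2\le\frac{m^2\Gamma_F(r)^2}{\log(1/r)}\le\frac13+\kappa(1-r)^2 .$$

3. **Exact values** (Theorems 3.2 and 4.1–4.4). We characterize when RHB is optimal among two-state methods. We find the exact sensitivity of our variant of RAM at both ends of its range, and the exact value of $\Gamma_F(r_F)$ for $\kappa\ge16$. In two limiting regimes, RAM is asymptotically optimal among two-state methods.

4. **The LMI hierarchy is not tight** (Theorem 4.5). For TM it overestimates the sensitivity by a factor of order at least $\kappa^{1/4}$, whatever the lifting dimension.

We do not determine $\Gamma_Q(r)$ or $\Gamma_F(r)$ exactly for general $r$.

**Paper organization.** Section 2 fixes the setting. Sections 3 and 4 treat the two function classes, and Section 5 proves (2). Longer proofs are in the appendix.

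### 1.2 Literature review

**Noise amplification.** Formulas and LMI bounds for the steady-state variance of momentum methods appear in [1, 10, 11, 19]. The closest lower bounds are those of Mohammadi, Razaviyayn and Jovanović [12]. For the family (1), with the error measured at $x^t$, they bound the variance below by a multiple of $(1-r)/m^2$. They also give tunings that are optimal in order on quadratics. Our lower bounds allow any memory, and our upper bounds cover the accelerated range on $F_{m,L}$.

**Noise-free limits.** Drori and Taylor [5] proved that $r_F$ is optimal. The reduction of the quadratic rate problem to analytic functions that omit a slit comes from gain-margin theory [17, 20].

Dimension-free exactness of Zames–Falb multipliers is studied by Kharitenko and Scherer [8]. Exact rates are obtained from spiral trajectories by Pokutta and Stellato [14] for Nesterov's method, and by Pasechnyuk-Vilensky and Takáč [13] for general stationary methods. Step 1 of Appendix A.4 is a version of their duality argument. The paper [13] also proves a limiting form of the rigidity of TM, and the condition $\eta\ge1/2$ that we rederive in Appendix A.5 using the cycles of [7].

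### 1.3 Methodology

Our lower bounds show that a rate constraint limits how fast the closed-loop transfer function can grow along $[0,1]$. This forces its $H^2$ norm to be large.

Our upper bounds start from the off-by-one Lyapunov function of [3, 9]. We add inequalities that compare different outcomes of the noise, a type of inequality also used in [15]. These are missing from the LMIs of [19]. The exact values are matched by rare, large noise impulses acting on a piecewise quadratic function. Similar ingredients appear in the lower bounds of [2].

## 2 Problem setting and assumptions

As in [19], an algorithm is a triple $(A,B,C)$ of real matrices of sizes $n\times n$, $n\times1$ and $1\times n$. It generates
$$\xi^{t+1}=A\xi^t+B\bigl(\nabla f(y^t)+w^t\bigr),\qquad y^t=C\xi^t,\tag{3}$$
where the state $\xi^t$ has $n$ entries in $\mathbb R^d$. We assume that $A$ has the eigenvalue $1$, with an eigenvector outside $\ker C$. The noise vectors are independent, have mean zero, and satisfy $\mathbb E\|w^t\|^2\le\sigma^2$.

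We place the minimizer at $0$, set $f(0)=0$, and **normalize $m=1$**. For general $m$, stepsizes and sensitivities are divided by $m$. Throughout,
$$k=\kappa-1,\qquad \Lambda=\log(1/r),\qquad \tau=\kappa(1-r)^2 .$$

### 2.1 Performance evaluation

The quantity $\mathrm{rate}$ is the infimum of the $r$ for which noise-free trajectories satisfy $\|\xi^t\|\le \mathrm{const}\cdot r^t\|\xi^0\|$, uniformly over the function class. The sensitivity is defined by
$$\mathrm{sens}^2=\sup\ \limsup_{T\to\infty}\frac1{\sigma^2T}\sum_{t<T}\mathbb E\|y^t\|^2,$$
where the supremum is over $f$, $\xi^0$ and the noise distribution. Both worst cases range over all dimensions $d$. We write $\Gamma^{(2)}_Q$ and $\Gamma_F^{(2)}$ for the infimal sensitivities under the restriction $n\le2$.

### 2.2 Algorithm parameterization

Let $A_q=A+qBC$, and define
$$H(\lambda)=-\lambda C(I-\lambda A_1)^{-1}B=\sum_{j\ge1}h_j\lambda^j,\qquad U=1+kH,\qquad \|H\|^2=\sum_j h_j^2 .$$
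Put $v^t=\nabla f(y^t)-y^t$ and $e^t=v^t+w^t$. Then $\xi^{t+1}=A_1\xi^t+Be^t$. Reading $\lambda$ as the unit delay, we have $y=-He$ up to the response to $\xi^0$.

**Lemma 2.1.** *Suppose the rate on $Q_{m,L}$ is at most $r<1$. Then $H(1)=1$, and on $|\lambda|<1/r$ the function $U$ is analytic and omits $(-\infty,0]$. Moreover, on either class,*
$$\mathrm{sens}^2\ \ge\ \|H\|^2\ \ge\ 2s\Lambda\,|H(\lambda)|^2\qquad\text{whenever }|\lambda|=r^s,\ s>0.\tag{4}$$

**Proof.** We have $\det(I-\lambda A_q)=\det(I-\lambda A_1)\,\bigl(1+(q-1)H(\lambda)\bigr)$. Taking $q=0$ and $\lambda=1$ gives $H(1)=1$. For $q\in[1,\kappa]$ the left side has no zero in $|\lambda|<1/r$, which gives the claims about $U$.

The normalized error on $f(y)=y^2/2$ with white noise is $\|H\|$. Cauchy–Schwarz gives $\|H\|^2\ge(r^{-2s}-1)|H(\lambda)|^2$, and $r^{-2s}-1\ge2s\Lambda$. ∎

If $n\le2$, let $\rho_1,\rho_2$ be the eigenvalues of $A_1$, with $\rho_2=0$ if $n=1$. Put $P=\rho_1\rho_2$ and $\alpha=(1-\rho_1)(1-\rho_2)$. Then, for some real $\eta$,
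$$H=\frac{\alpha\lambda(1+\eta-\eta\lambda)}{(1-\rho_1\lambda)(1-\rho_2\lambda)},\qquad |P-k\alpha\eta|\le r^2 .\tag{5}$$
The inequality holds because $P-k\alpha\eta$ is the coefficient of $\lambda^2$ in $\det(I-\lambda A_\kappa)$. This $H$ is realized by (1) with $\beta=P+\alpha\eta$. The formula of [19, Corollary 3.2] can be written as
$$\|H\|^2=\frac1{2(1-P)}\Bigl(\alpha+\frac{\alpha^2(1+2\eta)^2}{2(1+P)-\alpha}\Bigr).\tag{6}$$

We also use a consequence of the Schwarz–Pick lemma. Let $\Psi$ be analytic with positive real part on $|\lambda|<1/r$, and real on the real axis. There it satisfies $|\Psi'|\le2r\Psi/(1-r^2\lambda^2)$, so
$$\Psi(\lambda)\,\frac{1-r\lambda}{1+r\lambda}\quad\text{is nonincreasing on }[0,1].\tag{7}$$

## 3 Strongly convex quadratic functions

RHB is (1) with $(\alpha,\beta,\eta)=((1-r)^2,r^2,0)$. By [19, Theorem 3.4], it has rate $r$ and $\mathrm{sens}^2=\frac12(X^{-1}+X^{-3})$, where $X=\frac{1+r}{1-r}\ge\sqrt\kappa$.

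### 3.1 Performance bounds for $Q_{m,L}$

**Theorem 3.1 (any memory).** *For $\kappa\ge2$ and $r\in[r_Q,1)$,*
$$\frac{27}{128}\Bigl(\frac{\kappa-16/9}{\kappa-1}\Bigr)^2\Lambda\ \le\ \Gamma_Q(r)^2\ \le\ \frac{1+1/\kappa}{4}\,\Lambda .$$
*RHB satisfies the upper bound for every $\kappa>1$.*

**Proof.** The upper bound follows from $1/X=\tanh(\Lambda/2)\le\Lambda/2$ and $X^2\ge\kappa$. For the lower bound, apply (7) to $\Psi=\sqrt U$. Since $U(1)=\kappa$ and $\tanh$ is concave,
$$U(r^s)\ge\kappa\,\frac{\tanh^2(\Lambda/2)}{\tanh^2((1+s)\Lambda/2)}\ge\frac{\kappa}{(1+s)^2}.$$
Now use (4) with $s=1/3$. ∎

Thus, for large $\kappa$, no method improves on RHB by a factor greater than $\sqrt{32/27}+o(1)<1.09$, at any rate.

### 3.2 Algorithm design for $Q_{m,L}$

The experiments in [19] suggest that RHB is Pareto-optimal within (1). This is true except for very well-conditioned problems.

**Theorem 3.2 (two states).** *For $r\in[r_Q,1)$, RHB attains $\Gamma_Q^{(2)}(r)$ if and only if*
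$$\kappa-1\ \ge\ \frac{r(1-r^2)}{1-r+r^2}.$$
*In particular, it does so for all $r$ when $\kappa\ge1.52$.*

**Proof.** See Appendix A.1.

## 4 Smooth strongly convex functions

### 4.1 Interpolation conditions

To a point $y$ we attach
$$v=\nabla f(y)-y,\qquad \tilde y=y-v/k,\qquad \psi=f(y)-\tfrac12\|y\|^2-\tfrac1{2k}\|v\|^2 .$$
In these variables, [16, Theorem 4] says that finitely many triples $(y_i,v_i,\psi_i)$ come from some $f\in F_{m,L}$ if and only if
$$\psi_i-\psi_j\le\langle v_i,\tilde y_i-\tilde y_j\rangle\qquad\text{for all }i,j.\tag{8}$$
The minimizer corresponds to $(0,0,0)$. Comparison with it gives $0\le\psi_i\le\langle v_i,\tilde y_i\rangle$.

### 4.2 Algorithm design for $F_{m,L}$

For $r\in[r_F,1)$, define the *Clipped RAM* (CRAM) as (1) with
$$\alpha=(1+r)(1-r)^2,\qquad \beta=r^3+\alpha\eta,\qquad \eta=\max\Bigl\{\frac r{3-r}\Bigl(1-\frac{2r}{k(1-r^2)}\Bigr),\,-\frac12\Bigr\}.$$
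Omitting the clipping at $-1/2$ gives RAM. The two methods coincide when $k(1-r^2)\ge4r^2/(3+r)$, and in particular for all $r\le1-1/\kappa$. Both have $(\rho_1,\rho_2)=(r,r^2)$.

The following explicit constants enter the analysis:
$$G=\frac{1-r^2}{2(1+r+r^2)},\qquad c=\frac{\alpha\eta}r,\qquad b=1-r^2-c,\qquad \zeta=kh_1,\qquad \Delta=\zeta^2-kh_2,$$
$$a_0=\frac1k-\frac{b(1-r)}{2r},\qquad a_1=\frac{r^2}k-c,\qquad \mu=H(r^2),\qquad\omega=\frac{2(H(r)-H(r^2))}{1-r},$$
$$D=\omega a_0+\mu\Bigl(\frac2k-\frac c{r^2}\Bigr).$$
By (6),
$$\|H\|^2=G\Bigl(1+\frac{(1+2\eta)^2(1-r)^2}{1+r^2}\Bigr).\tag{9}$$

**Theorem 4.1 (CRAM).** *On $F_{m,L}$, CRAM has rate exactly $r$, and the following hold.*

**(a)** *For all $\kappa$ and $r$, we have $G\le\mathrm{sens}^2\le(1+3\tau)\,G$.*

**(b)** *If $k(1-r^2)\le2r$, then $\mathrm{sens}=\|H\|$. Whenever CRAM differs from RAM, it has $\mathrm{sens}^2=G$ and is strictly less sensitive than RAM.*

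**(c)** *If*
$$\Delta>0\qquad\text{and}\qquad \frac{\omega c}{\zeta}\ge2D+\frac{\omega a_1\zeta}{\Delta},\tag{10}$$
*then $\mathrm{sens}^2=\|(1-\zeta\lambda)H\|^2=\|H\|^2+\omega c\zeta-D\zeta^2$.*

**(d)** *Condition (10) holds for TM when $\kappa\ge16$. In that case, with $r=r_F$,*
$$\mathrm{sens}^2=\frac{(1-r)(4-4r+5r^2-6r^3+2r^4+5r^5+3r^6+2r^7-2r^8-r^9)}{(2-r)^2(1+r^2)(1+r+r^2)}.\tag{11}$$
*It also holds eventually if $\kappa\to\infty$ and $\tau\to\tau_0\in(8/9,1]$. Then $\mathrm{sens}^2\sim\frac13(3\tau_0-1)^2(1-r)$.*

**Proof.** See Appendix A.3.

For example, TM has sensitivity $0.308\ldots$ at $\kappa=100$, although its normalized error on $y^2/2$ is only $0.188\ldots$. For $\kappa=2$ and $r=0.9$, CRAM has sensitivity $0.187\ldots$, while that of RAM exceeds $0.206$. A hand tuning in [19] reaches $0.1676$ in this case, so CRAM is not exactly optimal in general.

### 4.3 Performance bounds for $F_{m,L}$

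The next lemma strengthens (7) for algorithms that are fast on the whole class.

**Lemma 4.2 (comparison).** *If an algorithm has rate at most $r<1$ on $F_{m,L}$, then $U/U_r$ is nonincreasing on $[0,1]$, where*
$$U_r(\lambda)=\frac{1+r\lambda}{(1-r\lambda)(1-r^2\lambda)}.$$

**Proof.** See Appendix A.4.

**Theorem 4.3 (any memory).**

**(a)** *For $\kappa\ge2$ and $r\in[r_F,1)$,*
$$\frac{64}{225}\Bigl(\frac{\kappa-15/8}{\kappa-1}\Bigr)^2\Lambda\ \le\ \Gamma_F(r)^2\ \le\ \Bigl(\frac13+\tau\Bigr)\Lambda .$$
*CRAM satisfies the upper bound for every $\kappa>1$.*

**(b)** *Every algorithm of rate $r_F$ has the same $H$ as TM. If $\kappa\ge16$, then $\Gamma_F(r_F)^2$ equals (11), which is asymptotic to $\frac4{3\sqrt\kappa}$.*

**Proof.** (a) We have $G=\sinh\Lambda/(1+2\cosh\Lambda)$, whose derivative in $\Lambda$ is at most $1/3$. So $G\le\Lambda/3$, and Theorem 4.1(a) gives the upper bound. By Lemma 4.2 and concavity,
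$$U(r^s)\ge\kappa\,\frac{\tanh(\Lambda/2)}{\tanh((1+s)\Lambda/2)}\cdot\frac{1-e^{-2\Lambda}}{1-e^{-(2+s)\Lambda}}\ge\frac{2\kappa}{(1+s)(2+s)}.$$
Now use (4) with $s=1/2$.

(b) The ratio $U/U_r$ equals $1$ at $\lambda=0$ and $\tau$ at $\lambda=1$. For $r=r_F$ we have $\tau=1$, so $U=U_r$. This applies to TM as well. The lower bound in Theorem 4.1(c) comes from Lemma A.1, which depends only on $H$. It therefore holds for every algorithm of rate $r_F$. ∎

As $\kappa\to\infty$ with $\tau\to0$, CRAM is thus within a factor $\sqrt{75/64}+o(1)<1.09$ of the best method. Since $64/225>1/4$, we also have $\Gamma_F>\Gamma_Q$ for large $\kappa$.

For two-state methods we obtain sharp constants.

**Theorem 4.4 (two states).** *Let $\kappa\to\infty$ and $r\in[r_F,1)$.*

**(a)** *If $\tau\to0$ and $\kappa(1-r)\to\infty$, then $\Gamma_F^{(2)}(r)^2\sim\frac13(1-r)$.*

**(b)** *If $\tau\to\tau_0\in(8/9,1]$, then $\Gamma_F^{(2)}(r)^2\sim\frac13(3\tau_0-1)^2(1-r)$.*

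*In both cases RAM is asymptotically optimal.*

**Proof.** See Appendix A.5.

### 4.4 Comparison with the lifted LMIs

Let $\gamma_\ell$ be the best sensitivity bound for TM given by [19, Theorem 4.5] with lifting dimension $\ell$. The conclusion of [19] asks whether such bounds become tight as $\ell\to\infty$. For the sensitivity, they do not.

**Theorem 4.5.** *We have $\liminf_{\kappa\to\infty}\inf_\ell\gamma_\ell\ge1/6$, whereas the sensitivity of TM is asymptotic to $\frac2{\sqrt3}\kappa^{-1/4}$.*

**Proof.** See Appendix A.6.

The reason is that the LMIs use only the orthogonality of the noise to the past. Some deterministic sequences have this property and are far more harmful than random noise.

## 5 The trade-off for all condition numbers

When $\kappa$ is close to $1$, additional memory reduces the sensitivity by an unbounded factor. Consider the averaging method
$$y^t=\frac1N\sum_{j=1}^N\bigl(y^{t-j}-g(y^{t-j})\bigr),\tag{12}$$
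whose state consists of the $N$ summands. Its form resembles that of the incremental method Finito [4].

**Theorem 5.1.** *There are universal constants $c_1,c_2>0$ such that*
$$c_1\frac{\Lambda}{\log(2\kappa/k)}\le\Gamma(r)^2\le c_2\frac{\Lambda}{\log(2\kappa/k)}$$
*for every $\kappa>1$. This holds for $\Gamma=\Gamma_Q$ on $[r_Q,1)$ and for $\Gamma=\Gamma_F$ on $[r_F,1)$.*

**Proof.** *Lower bound.* Since $\Gamma_F\ge\Gamma_Q$, Theorem 3.1 covers $\kappa\ge2$. Let $\kappa<2$ and $\phi=(\sqrt U-1)/(\sqrt U+1)$. Then $|\phi|<1$ on $|\lambda|<1/r$, and $\phi(1)=r_Q$.

Take $s=1/\log(1/r_Q)$. By Hadamard's three-circles theorem, some point with $|\lambda|=r^s$ has $|\phi|\ge r_Q^{1+s}=r_Q/e$. At that point,
$$|H|=\frac{4|\phi|}{k|1-\phi|^2}\ge\frac{r_Q}{ek}=\frac1{e(\sqrt\kappa+1)^2}\ge\frac1{6e}.$$
Now apply (4), using $1/r_Q\le(2\kappa/k)^2$.

*Upper bound.* If $k\ge1/2$, then $\log(2\kappa/k)\le\log6$, and RHB and CRAM suffice. Suppose $k<1/2$, so that $\log(2\kappa/k)\le3\log(1/k)$. If $r<k$, then $\Lambda>\log(1/k)$. The same two methods again suffice, because both have $\mathrm{sens}^2\le2$.

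If $r\ge k$, use (12) with $N=\lfloor\log(1/k)/\Lambda\rfloor\ge1$. Each summand equals $-v^{t-j}-w^{t-j}$, and $\|v\|\le k\|y\|$. Hence the rate is at most $k^{1/N}\le r$. With noise, $R_t=(\mathbb E\|y^t\|^2)^{1/2}$ satisfies
$$R_t\le\sigma N^{-1/2}+k\max_{1\le j\le N}R_{t-j}\qquad(t\ge N).$$
Therefore $\mathrm{sens}^2\le1/(N(1-k)^2)\le8\Lambda/\log(1/k)$. ∎

## 6 Concluding remarks

The trade-off between rate and sensitivity is now known up to universal constants for all linear time-invariant methods. Memory beyond two states improves it by more than a constant factor only as $\kappa\to1$.

The exact curves remain open. Consider the ratio $\Gamma^2/\Lambda$ as $\kappa\to\infty$. Its limit points lie in $[27/128,\,1/4]$ for quadratics. For $F_{m,L}$ they lie in $[64/225,\,1/3]$ when $\tau\to0$. The sharp two-state constant for $0<\tau_0\le8/9$ is also unknown. Theorem 4.5 suggests adding inequalities between different noise outcomes to the LMIs, and we do not know whether the resulting hierarchy would be tight.

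## Appendix A Detailed proofs

### A.1 Proof of Theorem 3.2 (two states, quadratics)

Consider an algorithm with $n\le2$ and rate at most $r$. Put $u=P/r\in[-r,r]$. The inequality $(r-\rho_1)(r-\rho_2)\ge0$ is equivalent to $\alpha\ge(1-r)(1-u)$. By (5), we also have $\alpha\eta\ge-x$, where $x=r(r-u)/k$. Hence (6) gives
$$\|H\|^2\ge\frac1{2(1-P)}\Bigl(\alpha+\frac{(\alpha-2x)_+^2}{2(1+P)-\alpha}\Bigr).$$
The right side increases with $\alpha$, so we may replace $\alpha$ by $(1-r)(1-u)$. With $\delta=X-\frac{1+u}{1-u}\in[0,X)$, this yields
$$\|H\|^2\ge J(\delta):=\frac1{2X-\delta}\Bigl(1+\frac{(1-r\delta/k)_+^2}{X(X-\delta)}\Bigr).$$
The value $J(0)$ is the squared sensitivity of RHB. The function $(2X-\delta)(J(\delta)-J(0))$ is convex and vanishes at $0$. Its derivative there is
$$\frac{X+3/X-4r/k}{2X^2}.$$
This is nonnegative exactly under the stated condition, which proves sufficiency. The threshold is at most $\frac2{3\sqrt3}\cdot\frac43<0.52$.

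If the condition fails, then $\kappa<X^2$. Take the poles $r,u$ and $\alpha\eta=-x$, with $\delta>0$ small. Then $\|H\|^2=J(\delta)<J(0)$.

For RHB with $1<\kappa<X^2$, the matrix $A_\kappa$ has nonreal eigenvalues. Moreover, the noise gain at curvature $\kappa$ is strictly smaller than at curvature $1$ [19, proof of Theorem 3.4]. Both properties persist for small $\delta$, and $\det A_\kappa=r^2$. By [19, Corollary 3.2], the worst rate and sensitivity occur at one of these two curvatures. The perturbed method therefore has rate $r$ and $\mathrm{sens}^2=J(\delta)$. ∎

### A.2 A lower bound from rare impulses

**Lemma A.1.** *Let an algorithm have rate less than $1$ on $Q_{m,L}$. Suppose $\zeta=kh_1>0$, and write $-(1-\zeta\lambda)H=\sum_tY_t\lambda^t$. If $Y_t\ge0$ for all $t\ge2$, then $\mathrm{sens}\ge\|(1-\zeta\lambda)H\|$ on $F_{m,L}$.*

*When $n=2$ and $\rho_1,\rho_2>0$, the sign condition holds if $Y_2\ge0$ and $Y_3\ge\rho_2Y_2$.*

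**Proof.** Take $f(y)=\frac12y^2+\frac k2\min(y,0)^2$ on $\mathbb R$, and $\xi^0=0$. The response to a single impulse $w^0=1$ is $y^t=Y_t$. Indeed, $y^1=-h_1$ gives $v^1=-\zeta$, and the sign condition gives $v^t=0$ afterwards.

Now let $w^t=1-\varepsilon$ with probability $\varepsilon$, and $w^t=-\varepsilon$ otherwise. Then $\sigma^2=\varepsilon(1-\varepsilon)$. Since $\nabla f$ is positively homogeneous, the scale of the noise is immaterial.

We may assume that the sensitivity is finite. Because $A_1$ is stable and $|v|\le k|y|$, the long-run average of $\mathbb E\|\xi^t\|^2$ is then $O(\varepsilon)$.

Fix $N$, and consider the event that $\|\xi^t\|\le\varepsilon^{1/4}$, $w^t=1-\varepsilon$, and $w^{t+1}=\dots=w^{t+N}=-\varepsilon$. By Markov's inequality and independence, its long-run average probability is at least $\varepsilon(1-o(1))$ as $\varepsilon\to0$. On this event, continuity gives
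$$\sum_{j=1}^N|y^{t+j}|^2\ge\sum_{j=1}^NY_j^2-o(1).$$
The windows of distinct occurrences are disjoint. Letting $\varepsilon\to0$ and then $N\to\infty$ proves the bound.

The last claim follows from $Y_{t+1}-\rho_2Y_t=\rho_1(Y_t-\rho_2Y_{t-1})$, which holds for $t\ge3$. ∎

### A.3 Proof of Theorem 4.1 (CRAM)

**Step 1: parameters.** Since $\tau\le1$, we have $k\le r(2-r)/(1-r)^2$. Hence
$$-\frac12\le\eta\le\frac{r^2}{(2-r)(1+r)}\le\frac{r^2}2,\tag{13}$$
and so $b>0$. Put $z^t=(x^t-r^2x^{t-1})/(1-r^2)$. The method becomes
$$z^{t+1}=rz^t-(1-r)e^t,\qquad y^{t+1}=r^2y^t+bz^{t+1}-ce^t.\tag{14}$$
Thus $H=(bZ+c\lambda)/(1-r^2\lambda)$, where $Z=(1-r)\lambda/(1-r\lambda)$. We have $h_1=\alpha(1+\eta)>0$, and $h_j=r^2h_{j-1}+b(1-r)r^{j-1}>0$ for $j\ge2$. Consequently $\mu,\omega>0$. Explicitly,
$$\mu=\frac{r^2(1+\eta(1-r^2))}{(1+r^2)(1+r+r^2)},\qquad \omega=\frac{2r\,(1-r+r^2+\eta(1-r)^2)}{(1-r)(1+r^2)(1+r+r^2)}.\tag{15}$$

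Without clipping, substitution gives $a_1=ra_0=\frac{(1+r)(1-\tau)}{k(3-r)}$. Clipping increases $c$, and hence increases $ra_0-a_1$. It also leaves $c<0$, so $a_1>0$. In all cases, therefore, $0\le a_1\le ra_0$ and $D>\omega a_0$.

**Step 2: comparing noise outcomes.** Let $\mathbb E_s$ denote conditioning on $w^0,\dots,w^{s-1}$. By (8), any two points satisfy $\langle v-v',\tilde y-\tilde y'\rangle\ge0$. Apply this to two conditionally independent continuations from time $s$. For $t\ge s$, we obtain
$$\mathbb E\langle v^t-\mathbb E_sv^t,\ \tilde y^t-\mathbb E_s\tilde y^t\rangle\ge0.\tag{16}$$
Define $d_1^t=v^{t+1}-\mathbb E_tv^{t+1}$ and $d_2^t=\mathbb E_{t+1}v^{t+2}-\mathbb E_tv^{t+2}$. The corresponding increments of $y$ are $-h_1w^t$ and $-h_2w^t-h_1d_1^t$.

At lag one, (16) reads $\mathbb E\langle d_1^t,\zeta w^t+d_1^t\rangle\le0$. Cauchy–Schwarz then gives
$$0\le-\mathbb E\langle v^{t+1},w^t\rangle\le\zeta\,\mathbb E\|w^t\|^2.\tag{17}$$

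**Step 3: rate and bounded moments.** Put $p=b/(2r(1-r))$ and $I^t=\langle v^t,\tilde y^t-r^2\tilde y^{t-1}\rangle$. From (14),
$$\mathbb E\bigl(p\|z^{t+1}\|^2-pr^2\|z^t\|^2+I^t\bigr)=\mathbb E\bigl(p(1-r)^2\|w^t\|^2-a_0\|v^t\|^2+a_1\langle v^t,v^{t-1}\rangle-c\langle v^t,w^{t-1}\rangle\bigr).\tag{18}$$
By (8), we have $I^t\ge\psi^t-r^2\psi^{t-1}$. Define
$$V^t=\psi^t+p\|z^{t+1}\|^2+\frac{a_1}{2r}\|v^t\|^2\ge0 .$$
Using $0\le a_1\le ra_0$, the bound $2r\langle v^t,v^{t-1}\rangle\le\|v^t\|^2+r^2\|v^{t-1}\|^2$, and (17), we get
$$\mathbb EV^t\le r^2\,\mathbb EV^{t-1}+\bigl(p(1-r)^2+|c|\zeta\bigr)\sigma^2 .$$

Without noise, $z^t=O(r^t\|\xi^0\|)$ uniformly in $f$. The same follows for $x^t=r^2x^{t-1}+(1-r^2)z^t$. Since $r$ is an eigenvalue of $A_1$, the rate is exactly $r$. With noise, all the sequences above have bounded second moments.

**Step 4: an identity for the mean-square error.** For such sequences, define
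$$[a,a']=\lim_T\frac1T\sum_{t<T}\mathbb E\langle a^t,a'^t\rangle,\qquad |a|^2=[a,a].$$
The limit is taken along an ultrafilter that realizes the limit superior for $|y|^2$. This is a semi-inner product. Modulo null sequences, the delay $\lambda$ is unitary, $y=-He$ and $z=-Ze$. Also, $w$ is orthogonal to $y$, $v$ and $z$, and $|w|^2\le\sigma^2$.

Put $\Theta=\omega p(1-r^2)$. We claim that
$$H(\lambda)H(1/\lambda)-\mu\bigl(H(\lambda)+H(1/\lambda)\bigr)-\Theta Z(\lambda)Z(1/\lambda)=\mu c/r^2.\tag{19}$$
The pole at $1/r^2$ cancels because $\mu=H(r^2)$. The pole at $1/r$ cancels because
$$\frac b{1-r}\bigl(H(r)-\mu\bigr)=\frac{\omega b}2=\Theta Z(r).$$
By symmetry the left side has no finite poles. Its value at infinity is $-\mu H(\infty)=\mu c/r^2$, which proves (19).

Integrating (19) over the unit circle gives $\|H\|^2=\omega p(1-r)^2+\mu c/r^2$. Applying (19) to $e$ gives
$$|y|^2+2\mu[y,v]=\Theta|z|^2+\frac{\mu c}{r^2}\bigl(|w|^2+|v|^2\bigr).$$
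Eliminating $|z|^2$ with the time average of (18), we obtain
$$|y|^2=\|H\|^2|w|^2-\omega c[v,\lambda w]-\bigl(D|v|^2-\omega a_1[v,\lambda v]\bigr)-\omega[v,\tilde y-r^2\lambda\tilde y]-2\mu[v,\tilde y].\tag{20}$$
By (8), the last two brackets are nonnegative. The term in parentheses is nonnegative because $D\ge\omega a_1\ge0$.

**Step 5: parts (a) and (b).** By (4), (17) and (20),
$$\|H\|^2\le\mathrm{sens}^2\le\|H\|^2+\omega\zeta\max(c,0).$$
If $k(1-r^2)\le2r$, then $c\le0$ and equality holds. Formula (9) is also valid for RAM, and is uniquely minimized at $\eta=-1/2$. This proves (b).

By (9) and (13), we have $G\le\|H\|^2\le G(1+2(1-r)^2)$. If $\eta>0$, then (13) and (15) give
$$\omega\le\frac1{(1-r)(1+r+r^2)},\qquad (1+r)\eta\le r,\qquad 1+\eta\le\frac32 .$$
Hence $\omega c\zeta=\omega k\alpha^2\eta(1+\eta)/r\le3k(1-r)^2G$. Adding the two bounds proves (a).

**Step 6: part (c).** Condition (10) forces $\eta>0$. Therefore
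$$\frac{h_2}{h_1}=r+r^2-\frac\eta{1+\eta}\in[r,2].$$
Put $E=\omega a_1/(2r)\le D/2$. Keeping only the first two martingale increments of each sequence gives
$$\begin{aligned}D|v|^2-\omega a_1[v,\lambda v]&=E|v-r\lambda v|^2+\bigl(D-E(1+r^2)\bigr)|v|^2\\&\ge E\bigl(|d_1|^2+|d_2-rd_1|^2\bigr)+\bigl(D-E(1+r^2)\bigr)\bigl(|d_1|^2+|d_2|^2\bigr)\\&\ge D|d_1|^2-\omega a_1[d_1,d_2].\end{aligned}$$
Write $d_1=\delta-\zeta w$ and $K=\|H\|^2+\omega c\zeta-D\zeta^2$. Since $[v,\lambda w]=[d_1,w]$, identity (20) yields
$$|y|^2-K|w|^2\le-(\omega c-2D\zeta)[\delta,w]-D|\delta|^2+\omega a_1[d_2,\delta-\zeta w].\tag{21}$$
At lags one and two, (16) gives
$$S_1:=\zeta[\delta,w]-|\delta|^2\ge0,\qquad S_2:=S_1+[d_2,\Delta w-\zeta\delta-d_2]\ge0 .$$
Let $\nu=\omega a_1\zeta/\Delta$. By (10), we may add the nonnegative quantity $(\omega c/\zeta-2D-\nu)S_1+\nu S_2$ to the right side of (21). The terms containing $w$ cancel, leaving
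$$-\Bigl(\frac{\omega c}\zeta-D\Bigr)|\delta|^2-\nu\frac{h_2}{h_1}[d_2,\delta]-\nu|d_2|^2 .$$
This is nonpositive, because $\omega c/\zeta-D\ge\nu$ and $0<h_2/h_1\le2$. Thus $\mathrm{sens}^2\le K$.

Identity (20) uses only the linear recursions and the orthogonality of the noise to the past. It therefore also applies when $w$ is white and $v=-\zeta\lambda w$. In that case $[v,\lambda v]=[v,\tilde y]=[v,\lambda\tilde y]=0$, so $K=\|(1-\zeta\lambda)H\|^2$.

Finally, $\Delta>0$ means $\zeta>h_2/h_1\ge r$. Hence $Y_2=\Delta/k>0$ and $Y_3-r^2Y_2=(\zeta-r)br(1-r)\ge0$. Lemma A.1 gives $\mathrm{sens}^2\ge K$.

**Step 7: part (d).** For TM,
$$a_0=a_1=0,\qquad c=\frac{r^2}k,\qquad D=\frac\mu k,\qquad \zeta=r(2+r),\qquad\eta=\frac{r^2}{(2-r)(1+r)}.$$
Here $\zeta>r+r^2>h_2/h_1$, so $\Delta>0$. The rest of (10) reads $\omega r\ge2\mu(2+r)$. By (15), this is
$$(1-r^2)(2+r)\Bigl(1-\frac{r^3}{2-r+r^2}\Bigr)\le1 .$$
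For $r\ge3/4$, the left side is at most $\frac{77}{64}\cdot\frac{101}{128}<1$. Substituting (9) and (15) into $K$ gives (11).

Now let $\kappa\to\infty$ and $\tau\to\tau_0$. Then
$$kc\to\tau_0,\qquad \zeta\to3\tau_0,\qquad kh_2\to5\tau_0,\qquad \omega\sim\frac1{3(1-r)},$$
and $ka_1$ and $kD/\omega$ both tend to $1-\tau_0$. So (10) holds eventually provided that $\tau_0>5/9$ and
$$\frac13>2(1-\tau_0)+\frac{3(1-\tau_0)}{9\tau_0-5}.$$
This is true for $\tau_0>8/9$. In that case
$$K\sim\tfrac13(1-r)\bigl(1+3\tau_0-9\tau_0(1-\tau_0)\bigr)=\tfrac13(1-r)(3\tau_0-1)^2 .\qquad∎$$

### A.4 Proof of Lemma 4.2 (comparison)

Fix $\hat r\in(r,1)$, and let $\mathbb T$ be the circle $|\lambda|=1/\hat r$. Call $M=1-\sum_{j\ne0}\pi_j\lambda^j$ *admissible* if it has finitely many terms and
$$\pi_j\ge0,\qquad \sum_j\pi_j\le1,\qquad\sum_j\pi_j\hat r^{-2j}\le1 .$$

**Step 1: some admissible $M$ has $\operatorname{Re}(MU)>0$ on $\mathbb T$.** Suppose not. By Hahn–Banach, some probability measure $\nu$ on $\mathbb T$ satisfies $\int\operatorname{Re}(MU)\,d\nu\le0$ for all admissible $M$. Put
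$$K_j=-\frac1k\operatorname{Re}\int\lambda^jU\,d\nu .$$
Then $\sum_j\pi_jK_j\le K_0$ for all admissible coefficients. For each horizon $T$, linear programming duality gives $\psi\in[0,K_0]$ such that
$$K_j\le K_0-\psi+\psi\,\hat r^{-2j}\qquad(|j|\le T).\tag{22}$$

Regard $L^2(\nu;\mathbb C)$ as a real Hilbert space, and set
$$v^t=\lambda^{-t},\qquad \xi^t=\lambda^{1-t}(I-\lambda A_1)^{-1}B,\qquad \psi^t=\hat r^{2t}\psi .$$
Then $\xi^{t+1}=A_1\xi^t+Bv^t$ and $\tilde y^t=-\lambda^{-t}U/k$. Hence $\langle v^t,\tilde y^s\rangle=\hat r^{2t}K_{t-s}$. The inequalities (22) and $0\le\psi\le K_0$ are exactly (8) for the times $0,\dots,T$ together with the minimizer.

These data span a finite-dimensional space. They therefore form a trajectory on some $f\in F_{m,L}$, with $\|\xi^T\|=\hat r^T\|\xi^0\|\ne0$. As $T$ is arbitrary, this contradicts $\mathrm{rate}<\hat r$.

**Step 2: factorization.** We have $\hat r^{-j}<(1+\hat r^{-2j})/2$ for $j\ne0$, so $\sum_j\pi_j\hat r^{-j}<1$. On $\mathbb T$ we thus have the absolutely convergent expansion
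$$-\log M=\sum_{j\in\mathbb Z}\ell_j\lambda^j,\qquad \ell_j=\sum_{i\ge1}\frac{(\pi^{*i})_j}i\ge0,$$
where $\pi^{*i}$ is the $i$-fold convolution. Define
$$M_+=\exp\Bigl(-\sum_{j\ge1}\ell_j\lambda^j\Bigr),\qquad M_-=\exp\Bigl(-\sum_{j\ge1}\ell_{-j}\hat r^{2j}\lambda^j\Bigr).$$
On $\mathbb T$ we have $M=e^{-\ell_0}M_+\overline{M_-}$. So $\Psi=UM_+/M_-$ has the same argument there as $MU$. Hence $\Psi$ has positive real part throughout the disk.

We now use the ladder-height identity for random walks [6, §XVIII.3]. It states that, for any sub-probability distribution $\tilde\pi$ on $\mathbb Z$ and $|x|<1$,
$$\exp\Bigl(-\sum_{i\ge1}\sum_{j\ge1}\frac{(\tilde\pi^{*i})_j}i\,x^j\Bigr)=1-\sum_{j\ge1}b_jx^j .$$
Here $(b_j)$ is the possibly defective law of the first strict ascending ladder height, so $b_j\ge0$ and $\sum b_j\le1$.

Take $\tilde\pi_j=\pi_j\hat r^{-2j}$ and $x=\hat r^2\lambda$. Then
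$$\frac{M_+}{1-x}=\frac{1-\sum b_j}{1-x}+\sum_jb_j\frac{1-x^j}{1-x},$$
which is nondecreasing for $\lambda\in[0,1]$. Together with (7), this shows that all three factors in
$$\frac U{U_{\hat r}}=\Bigl(\Psi\,\frac{1-\hat r\lambda}{1+\hat r\lambda}\Bigr)\cdot M_-\cdot\frac{1-\hat r^2\lambda}{M_+}$$
are positive and nonincreasing on $[0,1]$. Let $\hat r\downarrow r$. ∎

### A.5 Proof of Theorem 4.4 (two states, smooth strongly convex)

In both regimes CRAM eventually equals RAM, so Theorem 4.1 gives the upper bounds. For the lower bounds, put $\epsilon=1-r$. Take any sequence of algorithms with $n\le2$ and rate at most $r$.

**(a)** We have $\alpha\ge\epsilon^2$, and (5) gives $|k\alpha\eta|\le2$. Since $k\epsilon\to\infty$, it follows that $\eta=o(1/\epsilon)$. Differentiating (5), and using Lemma 4.2 at $\lambda=1$, gives
$$\frac{1-P}\alpha-\eta=H'(1)\le\frac\kappa k\cdot\frac{r(2+r)}{1-r^2}\sim\frac3{2\epsilon}.$$
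By (6),
$$\|H\|^2\ge\frac{\alpha}{2(1-P)}\ge\Bigl(\frac13-o(1)\Bigr)\epsilon.\tag{23}$$
This bound holds in both regimes.

**(b)** From $U(-1)>0$ we get $k\alpha(1+2\eta)<4$, so $k\alpha\le8$. Hence $\eta$ and $s_i=(1-\rho_i)/\epsilon$ are bounded. Pass to a subsequence on which they converge, and use the same letters for the limits. Then $k\alpha\to\hat\alpha:=\tau_0s_1s_2$. Also $\eta\ge0$, by (5) and $P\to1$.

Apply Lemma 4.2 at $\lambda=r^s$. In the limit,
$$\frac{(s+1)(s+2)}{(s+s_1)(s+s_2)}$$
is nondecreasing in $s\ge0$, and is therefore at most $1$. Hence $s_1s_2\ge2$ and $s_1+s_2\ge3$.

Next we show that $\eta\ge1/2$. For fixed $\theta\in(0,\pi)$,
$$-U(e^{i\theta})\to\frac{\hat\alpha\,(1+\eta(1-e^{i\theta}))}{4\sin^2(\theta/2)}-1 .$$
The argument of this limit is $-\eta\theta+o(\theta)$ as $\theta\to0$. If $\eta<1/2$, then for some $\theta=2\pi/N$ we eventually have $|\arg(-U(e^{i\theta}))|<\theta/2$.

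Use the construction of Appendix A.4 with $\hat r=1$, $\psi=0$, and $\nu$ the point mass at $e^{i\theta}$. The bound on the argument gives $K_0\ge0$ and $K_j\le K_0$ for all $j$. The result is a nonconvergent cycle, which is impossible.

Therefore $\hat\alpha\le2$, and
$$s_1s_2\le2/\tau_0<9/4\le(s_1+s_2)^2/4 .$$
So the poles are eventually real and positive.

Finally, $kh_j\to\hat\alpha(j+\eta)$ for each fixed $j$. Thus $kh_1\to\zeta_0:=\hat\alpha(1+\eta)\ge3\tau_0>2$, and
$$kY_2\to\zeta_0^2-\zeta_0-\hat\alpha>0,\qquad k(Y_3-\rho_2Y_2)\to\hat\alpha(\zeta_0-1)>0 .$$
Lemma A.1 gives $\mathrm{sens}\ge(kh_1-1)\|H\|$. Combining this with (23) completes the proof. ∎

### A.6 Proof of Theorem 4.5 (the LMIs are not tight)

The asymptotic sensitivity follows from (11).

By [19, Appendix A.4], an LMI certificate for a bound $\gamma$ provides a function $V$ of the lifted state. Along every trajectory, it satisfies
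$$V^{t+1}-V^t+\|y^t\|^2\le\gamma^2\|w^t\|^2+R^t.\tag{24}$$
Here $R^t$ is a linear combination of the inner products of $w^t$ with the entries of $\xi^t$, and with $y^s$ and $\nabla f(y^s)$ for $t-\ell\le s\le t$. We construct a periodic trajectory on which $R^t=0$.

Let $N=\ell+8$. Let $w^t\in\mathbb R^{N+1}$ cycle through $N$ orthonormal vectors, and let $\bar y$ be orthogonal to all of them. For $\theta>0$, define
$$x^t=\bar y-\alpha(w^{t-1}-\theta w^{t-2}),\qquad e=(1-r\lambda)(1-r^2\lambda)(1-\theta\lambda)w-\bar y .$$
These sequences satisfy the linear recursion of TM. Put $u=r+r^2$. Since $U=U_r$,
$$v=\bigl(-(\theta+u)\lambda+(r^3+\theta u)\lambda^2-\theta r^3\lambda^3\bigr)w-\bar y,\qquad k\tilde y=\bigl((\theta-r)\lambda+\theta r\lambda^2\bigr)w+\kappa\bar y .$$
Write $k\langle v^t,\tilde y^{t-j}\rangle=K_j-\kappa\|\bar y\|^2$, with $j$ taken modulo $N$. Then
$$K_0=(r^2+r^3-1)\theta^2-r^2(1-r^2)\theta+r^2+r^3,$$
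$$K_0-K_1=-(1+r)(1-r^3)\theta^2+r^4\theta+r^2+r^3+r^4,$$
$$K_2=-\theta r^3(\theta-r),\qquad K_{-1}=-\theta r(\theta+u),$$
and all other $K_j$ vanish.

Choose $\theta=r^4/((1+r)(1-r^3))$, so that $\theta\sim\sqrt\kappa/6$. For large $\kappa$, independently of $\ell$, we then have $K_j\le K_0$ for all $j$, and $K_0\sim\kappa/36$.

Choose $\bar y$ with $\|\bar y\|^2=K_0/\kappa$. Then (8) holds with all $\psi^t=0$, including the comparisons with the minimizer. So this is a trajectory of TM on some $f\in F_{m,L}$.

The vectors paired with $w^t$ in $R^t$ lie in the span of $\bar y,w^{t-1},\dots,w^{t-\ell-3}$. Hence $R^t=0$. Summing (24) over one period gives $\gamma^2\ge\|\bar y\|^2=K_0/\kappa$, which tends to $1/36$. ∎
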